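\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\tP}{\widetilde{\mathbf P}}
\newcommand{\tE}{\widetilde{\mathbf E}}
\newcommand{\bh}{\mathbf h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\Gamma_\beta}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Li}{\operatorname{Li}_2}

\title[IPDSAW at a vertical wall: the whole collapsed phase]{Sharp asymptotics and Wulff shape of the IPDSAW at a vertical wall in the whole collapsed phase}
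\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the interacting partially directed self-avoiding walk (IPDSAW) with self-attraction $\beta$ and attraction $\delta$ to a vertical wall. Angot, P\'etr\'elis and Poisat found the sharp asymptotics of its partition function in the collapsed phase, apart from an exceptional region and the boundary lines $\beta=\beta_c$ and $\delta=\beta$. We find them for every $\beta,\delta\ge0$. In the closed collapsed phase the partition function is equivalent to $KL^{-\alpha}e^{\beta L+g\sqrt L}$, and we give $g$, $\alpha$ and $K$ in closed form. The exceptional region contains no further transition, while the exponents $\alpha=3/4$, $2/3$, $1/3$ and $5/12$ occur on the boundary. We also compute the crossover function of the surface transition and prove that the adsorbed globule converges to the predicted Wulff shape.
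\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
We write $a_L\sim b_L$ when $a_L/b_L\to1$. The positive constants $c$ and $C$ may vary between occurrences. They may depend on $\beta$, $\delta$ and other fixed parameters, except for those in which an estimate is said to be uniform. We denote Euler's function by $\Gamma(\cdot)$, the dilogarithm by $\Li$ and the Airy function by $\Ai$, and we put
\[
\mathsf a_0=\Ai(0)=\frac{3^{-2/3}}{\Gamma(2/3)},\qquad \mathsf a_1=-\Ai'(0)=\frac{3^{-1/3}}{\Gamma(1/3)}.
\]

\section{Introduction}

A polymer in a poor solvent folds into a globule, and an attractive wall can capture this globule and deform it. Both effects can be studied in the IPDSAW, which goes back to Zwanzig and Lauritzen \cite{ZL}. A vertical wall was considered in the physics literature \cite{RDGKS}, and was treated rigorously by Angot, P\'etr\'elis and Poisat \cite{APP}. Their main theorem gives an equivalent of the partition function in the collapsed phase, of the stretched exponential type discussed in \cite{Gut}. It leaves out a two-dimensional region of parameters and the boundary of the phase, and the shape of the adsorbed globule is stated there without proof. The present paper settles these questions.

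\subsection{The model}
A configuration of length $L$ is a sequence $\ell=(\ell_1,\dots,\ell_N)\in\Z^N$, with $N=N_\ell\ge1$ arbitrary, such that $\sum_i(1+|\ell_i|)=L$. It encodes the path started at the origin that makes a vertical stretch of signed length $\ell_1$, a step to the right, a stretch of signed length $\ell_2$, a step to the right, and so on. Let $\Omega_L$ be the set of these configurations. For $\beta,\delta\ge0$ let
\[
H_{\beta,\delta}(\ell)=\delta|\ell_1|+\beta\sum_{i=1}^{N-1}\ell_i\,\tilde\wedge\,\ell_{i+1},
\qquad y\,\tilde\wedge\,y'=\tfrac12\big(|y|+|y'|-|y+y'|\big).
\]
The first term rewards contacts with the wall, and the second rewards self-touchings. The partition function and the polymer measure are
\[
Z_{L,\beta,\delta}=\sum_{\ell\in\Omega_L}e^{H_{\beta,\delta}(\ell)},\qquad
P_{L,\beta,\delta}(\ell)=\frac{e^{H_{\beta,\delta}(\ell)}}{Z_{L,\beta,\delta}}.
\]
Throughout the paper we use the variables
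\[
u=e^{-\beta/2},\qquad \theta=\delta-\beta/2.
\]

\subsection{Reminder on earlier results}
Let $f(\beta,\delta)=\lim_L L^{-1}\log Z_{L,\beta,\delta}$, and let $\beta_c$ be the solution of $u+u^2+u^3=1$. Without the wall, $f(\beta,0)>\beta$ for $\beta<\beta_c$ and $f(\beta,0)=\beta$ for $\beta\ge\beta_c$ \cite{OPB,NP}. The sharp asymptotics of $Z_{L,\beta,0}$ are due to Carmona and P\'etr\'elis \cite{CP} for $\beta\le\beta_c$, and to Legrand and P\'etr\'elis \cite{LP} for $\beta>\beta_c$. The limit shape for $\beta>\beta_c$ is due to Carmona, Nguyen and P\'etr\'elis \cite{CNP}.

With the wall, $f(\beta,\delta)=f(\beta,0)\vee\delta$ \cite[Proposition 2.1]{APP}, and the \emph{collapsed phase} is
\[
\cC=\{(\beta,\delta)\colon\beta\ge\beta_c,\ 0\le\delta\le\beta\}.
\]
The \emph{surface free energy} in $\cC$ is
\begin{equation}\label{eq:defg}
g(\beta,\delta)=\lim_{L\to\infty}\frac{\log Z_{L,\beta,\delta}-\beta L}{\sqrt L}.
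\end{equation}
Theorems 2.3--2.5 of \cite{APP} concern $\beta>\beta_c$, $\delta<\beta$ and $(\beta,\delta)\notin\cC_{\rm bad}$, where $\cC_{\rm bad}$ is a bounded region with non-empty interior. They give a variational formula for $g$ and a surface transition at an explicit $\delta_c(\beta)$, found earlier in \cite{RDGKS}. They also show that $Z_{L,\beta,\delta}\sim KL^{-\alpha}e^{\beta L+g\sqrt L}$, with $\alpha=3/4$ for $\delta<\delta_c(\beta)$ and $\alpha=1/2$ for $\delta\ge\delta_c(\beta)$. In $\cC_{\rm bad}$ the functional to be maximized is unbounded \cite[Section 4.4]{APP}, so that formula cannot be extended as it stands. To our knowledge, not even the existence of the limit \eqref{eq:defg} was known there.

\subsection{Outline of the paper}
The results are stated in Section \ref{sec:results}. Section \ref{sec:prep} sets up the random walk representation and the main tool, Lemma \ref{lem:FE}. This lemma expresses the polymer exactly in terms of an \emph{unconstrained} random walk and of the model at $\delta=0$, so that no positivity constraint has to be estimated sharply. The asymptotics are proved in Sections \ref{sec:strong}--\ref{sec:desorbed} and the path properties in Section \ref{sec:shape}. The appendices contain two technical proofs and the easier analysis outside $\cC$.

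Several ingredients are borrowed. The random walk representation is from \cite{NP}, in the form used in \cite{APP}, and the inhomogeneous tilting is from \cite{DH}. Lemma \ref{lem:FE} is a discrete Tanaka formula, and is also an instance of the method of adding a slice \cite{BM}. Three-term recursions and Airy scaling for the model without a wall appear in \cite{OPB,PB}. Section \ref{sec:LLT} follows the probabilistic form of the saddle point method, as in \cite{BD}. The only results on the IPDSAW that we use without proof concern $\delta=0$. They are the facts on $f(\beta,0)$ recalled above and Proposition \ref{prop:known}.

\section{Results}\label{sec:results}

\subsection{Surface free energy}
For $\beta\ge\beta_c$ and $|h|<\beta/2$ set
\begin{equation}\label{eq:Lambda}
\Lambda(h)=\log\frac{u^2(1-u^2)}{(1-ue^h)(1-ue^{-h})},\qquad \rho(h)=\frac{\sinh h}{\sinh(\beta/2)}.
\end{equation}
The function $\Lambda$ is even and strictly convex. Its zeros are $\pm x$, where
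\begin{equation}\label{eq:xv}
x=\operatorname{arccosh}\big(e^{-\beta/2}\cosh\beta\big)\in[0,\beta/2),\qquad\text{and we put}\qquad v=\Lambda'(x)=u^{-2}\rho(x).
\end{equation}
We have $x=0$ if and only if $\beta=\beta_c$. For $h\in[-x,\beta/2]$ set
\[
I(h)=\int_x^h\Lambda(t)\,\dd t=(h-x)\log(u^2-u^4)+\Big[\Li(ue^t)-\Li(ue^{-t})\Big]_{t=x}^{t=h},\qquad I_0=I(-x).
\]
Thus $I$ decreases from $I_0$ to $0$ on $[-x,x]$, and increases on $[x,\beta/2]$. Finally, let $\delta_c=\beta/2-x$. For $\beta>\beta_c$ this is the critical curve of \cite{RDGKS,APP}.

\begin{theorem}\label{thm:g}
For every $(\beta,\delta)\in\cC$ the limit \eqref{eq:defg} exists, and
\begin{equation}\label{eq:g}
g(\beta,\delta)=\begin{cases}
-2\sqrt{I_0}&\text{if }\theta\le-x,\\
-2\sqrt{I(\theta)}&\text{if }-x\le\theta\le x,\\
\phantom{-}2\sqrt{I(\theta)}&\text{if }x\le\theta\le\beta/2.
\end{cases}
\end{equation}
\end{theorem}

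For $\beta>\beta_c$ the function $I(\theta)/(\theta-x)^2$ is positive and analytic on $(-x,\beta/2)$. Hence $g(\beta,\cdot)$ is analytic on the whole of $(\delta_c,\beta)$, and the boundary of $\cC_{\rm bad}$ is not a transition line. At $\beta=\beta_c$ put
\[
\kappa=\frac{(1-u)^2}{u}=u(1-u^2),\qquad b=\frac{\kappa^{1/3}}{\mathsf a_1}.
\]
Then $\Lambda(h)\sim h^2/\kappa$ as $h\to0$, so $g(\beta_c,\delta_c+\eta)\sim2(3\kappa)^{-1/2}\eta^{3/2}$ as $\eta\downarrow0$. The exponent of the surface transition, which is $2$ for $\beta>\beta_c$, thus becomes $3/2$.

\subsection{Sharp asymptotics of the partition function}
Our main result is the following. It contains Theorem \ref{thm:g}.

\begin{theorem}\label{thm:main}
For every $(\beta,\delta)\in\cC$,
\[
Z_{L,\beta,\delta}\sim K\,L^{-\alpha}\,e^{\beta L+g\sqrt L}\qquad\text{as }L\to\infty,
\]
where $g$ is the right-hand side of \eqref{eq:g}, and $\alpha$ and $K$ are as follows.
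\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c}
&\beta&\delta&\alpha&K\\\hline
(1)&\beta>\beta_c&\delta<\delta_c&3/4&\dfrac{e^{2x}I_0^{1/4}}{v\sqrt\pi}\,\dfrac{\sinh|\theta|}{\cosh\theta-\cosh x}\\
(2)&\beta>\beta_c&\delta=\delta_c&1/2&\dfrac{e^{2x}}{\sqrt{2v}}\\
(3)&\beta>\beta_c&\delta_c<\delta<\beta&1/2&\sqrt{2/v}\;e^{x-\theta-\Lambda(\theta)/2}\\
(4)&\beta>\beta_c&\delta=\beta&3/4&\dfrac{e^{x}I(\theta)^{1/4}}{\sqrt{\pi v}}\\\hline
(5)&\beta=\beta_c&\delta<\beta/2&2/3&\dfrac{\kappa^{2/3}\coth(|\theta|/2)}{2\cdot3^{1/3}\,\Gamma(2/3)}\\
(6)&\beta=\beta_c&\delta=\beta/2&1/3&\dfrac{b}{3\,\Gamma(2/3)}\\
(7)&\beta=\beta_c&\beta/2<\delta<\beta&5/12&\dfrac{b\,e^{-\theta-\Lambda(\theta)/2}}{2\sqrt\pi\,I(\theta)^{1/12}}\\
(8)&\beta=\beta_c&\delta=\beta&2/3&\dfrac{b\,I(\theta)^{1/6}}{2\sqrt2\,\pi}
\end{array}
\]
\end{theorem}

Cases (1) and (2), and Case (3) outside $\cC_{\rm bad}$, recover \cite[Theorem 2.5]{APP} by a different proof and with closed-form constants. Case (5) at $\delta=0$ is from \cite{CP}. The other cases are new. The next proposition covers the remainder of the phase diagram.

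\begin{proposition}\label{prop:outside}
In each of the following cases there is a constant $K>0$ such that the stated equivalent holds.
\begin{enumerate}
\item If $\beta<\beta_c$ and $\delta<f(\beta,0)$, then $Z_{L,\beta,\delta}\sim Ke^{f(\beta,0)L}$.
\item If $\beta<\beta_c$ and $\delta=f(\beta,0)$, then $Z_{L,\beta,\delta}\sim KLe^{\delta L}$.
\item If $\delta>f(\beta,0)$, then $Z_{L,\beta,\delta}\sim Ke^{\delta L}$.
\end{enumerate}
\end{proposition}

\subsection{Crossover at the surface transition}
Cases (1)--(3) are connected in a window of width $L^{-1/4}$. Let $\mathcal N$ be a standard Gaussian variable and $\Phi$ its distribution function.

\begin{theorem}\label{thm:window}
Let $\beta>\beta_c$ and $\sigma^2=v/\sqrt{I_0}$. For every $w\in\R$,
\[
Z_{L,\beta,\delta_c+wL^{-1/4}}\sim\sqrt{2/v}\;e^{2x}\,e^{\sigma^2w^2/2}\,\Phi(\sigma w)\;L^{-1/2}e^{\beta L-2\sqrt{I_0L}}.
\]
Under $P_{L,\beta,\delta_c}$, the variable $|\ell_1|/L^{1/4}$ converges in law to $\sigma|\mathcal N|$.
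\end{theorem}

\subsection{The macroscopic bead and its shape}
The \emph{first bead} of $\ell$ is the longest initial sequence $(\ell_1,\dots,\ell_n)$ of non-zero stretches with alternating signs. Let $\mathsf B=\sum_{i\le n}(1+|\ell_i|)$ be its length, with $\mathsf B=0$ if $\ell_1=0$.

\begin{theorem}\label{thm:bead}
\begin{enumerate}
\item If $\beta>\beta_c$ and $\delta_c\le\delta\le\beta$, then $L-\mathsf B$ is tight under $P_{L,\beta,\delta}$.
\item If $\beta=\beta_c$ and $\delta_c<\delta\le\beta$, then $\mathsf B/L\to1$ in probability.
\end{enumerate}
\end{theorem}

For $\delta<\beta$, Item (1) is stated in \cite[Theorem 2.6]{APP}, where the proof relies on asymptotics that were available only outside $\cC_{\rm bad}$.

Now let $(\beta,\delta)\in\cC$, and assume that $\beta>\beta_c$ or $\delta>\delta_c$. Put $\bar\theta=\theta\vee(-x)$ and
\[
\lambda=-\frac g2,\qquad a=\frac{x-\bar\theta}{\lambda},\qquad
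\gamma(t)=\int_t^a\Lambda'(\bar\theta+\lambda r)\,\dd r=-\frac{\Lambda(\bar\theta+\lambda t)}{\lambda}\quad(0\le t\le a).
\]
When $\theta=x>0$ we have $\lambda=0$, and these formulas are read as $a=\sqrt{2/v}$ and $\gamma(t)=v(a-t)$. Set $\gamma(t)=0$ for $t>a$. Let $\mathcal S(\ell)\subset\R^2$ be the union of the edges of the path, reflected in the horizontal axis if $\ell_1<0$.

\begin{theorem}\label{thm:shape}
Under these assumptions, the following limits hold in $P_{L,\beta,\delta}$-probability.
\begin{enumerate}
\item If $\delta<\beta$, then $\mathcal S(\ell)/\sqrt L$ converges for the Hausdorff distance to
\[
\big\{(t,y)\colon 0\le t\le a,\ |y-\tfrac12\gamma(0)|\le\tfrac12\gamma(t)\big\}.
\]
\item If $\delta=\beta$, then $N_\ell/\sqrt L\to a$, and for every $\eta>0$,
\[
\max_{\eta\sqrt L\le i\le N_\ell}\Big|\frac{|\ell_i|}{\sqrt L}-\gamma\Big(\frac i{\sqrt L}\Big)\Big|\to0.
\]
\end{enumerate}
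\end{theorem}

Item (1) proves the claim made in \cite[Section 2.6]{APP}, whose profile is $t\mapsto\gamma(a(1-t))/a$. For $\delta=\beta$ the profile diverges logarithmically at the wall, which is why Item (2) takes a different form. For $\beta=\beta_c$ we have $\gamma'(a)=0$, so the globule ends in a cusp. We do not study the shape on the remaining segment $\beta=\beta_c$, $\delta\le\beta_c/2$. At its endpoint $\delta=0$, the width is known to be random and of order $L^{2/3}$ \cite{CP}.

\section{Preparation}\label{sec:prep}

From here to the end of Appendix \ref{app:airy}, we assume $\beta\ge\beta_c$.

\subsection{Random walk representation}
Let $\Gb=u^2(1+u)/(1-u)$, so that $\Gb\le1$ with equality only at $\beta_c$. Under $\bP$, let $X$ be a random walk started at $0$ with
\[
\Gb\,\bP(X_1=k)=u^{2+|k|},\qquad k\in\Z.
\]
Then $\Gb\bE[e^{hX_1}]=e^{\Lambda(h)}$ for complex $h$ with $|\Re h|<\beta/2$, where $e^{\Lambda(h)}$ is the fraction in \eqref{eq:Lambda}. Put
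\[
A_n=\sum_{i=1}^nX_i,\qquad S_n=\sum_{i=1}^n(1+|X_i|),\qquad p_L(y)=\sum_{N\ge0}\Gb^N\,\bP(X_N=y,\ S_N=L).
\]
The change of variables $X_i=(-1)^{N-i}\ell_{N+1-i}$ reads the polymer from its free end. It turns $e^{H_{\beta,\delta}(\ell)-\beta L}$ into $e^{\theta|X_N|}\prod_{i=1}^Nu^{2+|X_i-X_{i-1}|}$. Therefore
\begin{equation}\label{eq:rw}
z_L(\theta):=e^{-\beta L}Z_{L,\beta,\delta}=\sum_{y\in\Z}e^{\theta|y|}p_L(y),
\end{equation}
and $y$ is the value of $\ell_1$. We set $z_0(\theta)=1$, and we write $z_L^0=z_L(-\beta/2)$ for the model without a wall.

Let $F_L(y)=\sum_{y'}u^{|y-y'|}p_L(y')$, with $F_L=0$ for $L<0$. This function is even and $F_L(0)=z_L^0$. By conditioning on the last step, and by a direct computation on $u^{|y-y'|}$, we get
\begin{equation}\label{eq:three}
\begin{gathered}
p_L(y)=\mathbf 1_{\{L=0,\,y=0\}}+u^2F_{L-|y|-1}(y),\\
F_L(y+1)+F_L(y-1)=(u+u^{-1})F_L(y)-(u^{-1}-u)\,p_L(y).
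\end{gathered}
\end{equation}

The first bead corresponds to the last stretch of time during which $X$ keeps a strict sign. A step from $y'\le0$ to $y>0$ has weight $u^{|y'|}u^{2+y}$, so the first bead and the rest of the path factorize. Summing over the two signs gives
\begin{equation}\label{eq:renewal}
z_L(\theta)=p_L(0)+\sum_{m=2}^LM_m(\theta)\,r_{L-m},
\end{equation}
where the term $m$ is the contribution of $\{\mathsf B=m\}$, and
\[
M_m(\theta)=\sum_{n\ge1}\Gb^n\,\bE\big[e^{\theta X_n};\ X_1,\dots,X_n>0,\ A_n+n=m\big],\qquad r_k=z_k^0+p_k(0).
\]
Note that $r_k\le2z_k^0$. Since $r_0=2$, we also have $2M_m(\theta)\le z_m(\theta)$.

\subsection{Change of measure and local limits}
For a walk of $n$ steps we number the increments backwards, $U_k=X_{n+1-k}-X_{n-k}$. Then $X_n=\sum_kU_k$ and $A_n=\sum_kkU_k$. Given $\bh=(h_1,\dots,h_n)\in(-\beta/2,\beta/2)^n$, define $\tP_\bh$ by
\begin{equation}\label{eq:tilt}
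\Gb^n\,\bE\big[e^{\sum_kh_kU_k};B\big]=e^{\sum_k\Lambda(h_k)}\,\tP_\bh(B).
\end{equation}
Under $\tP_\bh$ the $U_k$ are independent, with means $\Lambda'(h_k)$ and variances $\Lambda''(h_k)$. The following estimates are proved in Appendix \ref{app:local}.

\begin{lemma}\label{lem:local}
There is $c>0$ such that, for all $n$, all $\bh$ and all $|t|\le\pi$,
\begin{equation}\label{eq:fourier}
\prod_{k=1}^n\big|e^{\Lambda(h_k+ikt)-\Lambda(h_k)}\big|\le e^{-c\min(n^3t^2,\,n)}.
\end{equation}
Let $\bar m$ and $V$ be the mean and the variance of $A_n$ under $\tP_\bh$. Uniformly in $m\in\Z$, and in $h_1,\dots,h_n$ in a compact subset of $(-\beta/2,\beta/2)$,
\begin{align}
\tP_\bh(A_n=m)&=\frac{e^{-(m-\bar m)^2/(2V)}+o(1)}{\sqrt{2\pi V}}\qquad(n\to\infty),\label{eq:llt}\\
\tP_\bh(A_n=m)&\le\frac{Cn^{3/2}}{n^3+(m-\bar m)^2}\qquad(n\ge1).\label{eq:nonunif}
\end{align}
\end{lemma}

We also use Bernstein's inequality. If $|w_k|\le1$, and the $h_k$ with $w_k\neq0$ stay in a compact subset of $(-\beta/2,\beta/2)$, then
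\begin{equation}\label{eq:bernstein}
\tP_\bh\Big(\Big|\sum_{k\le n}w_k\big(U_k-\Lambda'(h_k)\big)\Big|\ge r\Big)\le2e^{-c\min(r,\,r^2/n)}.
\end{equation}

\subsection{The model without a wall}
For $\beta>\beta_c$ and $|\theta|\le x$, let $s=x-\theta$ and
\[
\mu=\int_0^1r\,\Lambda'(\theta+sr)\,\dd r,\qquad\tau^2=\int_0^1r^2\Lambda''(\theta+sr)\,\dd r.
\]
Integration by parts and $\Lambda(x)=0$ give
\begin{equation}\label{eq:ibp}
\int_0^1\Lambda(\theta+sr)\,\dd r=-s\mu,\qquad s^2\mu=I(\theta),\qquad s\tau^2=v-2\mu.
\end{equation}
In particular $\mu$ is continuous and positive on $[-x,x]$, with $\mu=v/2$ at $\theta=x$.

\begin{proposition}[\cite{CP,LP,CNP}]\label{prop:known}
Let $\delta=0$. In Items (1)--(3), $K_0$ is a positive constant depending on $\beta$.
\begin{enumerate}
\item If $0<\beta<\beta_c$, then $Z_{L,\beta,0}\sim K_0e^{f(\beta,0)L}$ \cite[Theorem 2.1(1)]{CP}.
\item If $\beta=\beta_c$, then $z_L^0\sim K_0L^{-2/3}$ \cite[Theorem 2.1(2)]{CP}.
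\item If $\beta>\beta_c$, then $z_L^0\sim K_0L^{-3/4}e^{g_0\sqrt L}$ \cite[Theorem 2.1]{LP}, where
\[
g_0=\max_{a>0}\ \min_{|h|<\beta}\Big\{a\int_0^1\Lambda\big(h(r-\tfrac12)\big)\,\dd r-\frac ha\Big\}.
\]
\item Let $\beta>\beta_c$, and let $(a,h)$ be the optimizer in Item (3). The path divided by $\sqrt L$ converges in probability, for the Hausdorff distance, to the set of $(t,y)$ with $0\le t\le a$ and $|y|\le\frac a2\int_0^{t/a}\Lambda'(h(\frac12-r))\,\dd r$ \cite[Shape Theorem]{CNP}.
\end{enumerate}
\end{proposition}

We use only the existence of the constants $K_0$. For $\beta\ge\beta_c$ their values are recomputed below.

Let us solve the problem in Item (3). The choice $h=2x$ bounds the minimum by $-aI_0/(2x)-2x/a$. This is at most $-2\sqrt{I_0}$, with equality only for $a=2x/\sqrt{I_0}$. For this $a$, the derivative in $h$ at $2x$ is $a\mu-1/a$, with $\mu$ taken at $\theta=-x$. It vanishes by \eqref{eq:ibp}, so $2x$ is the minimizer by convexity. Hence
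\[
g_0=-2\sqrt{I_0},
\]
and the set in Item (4) is that of Theorem \ref{thm:shape} for $\bar\theta=-x$.

We record an elementary bound. For $k\le L/2$ we have $\sqrt L-\sqrt{L-k}\le\frac12\sqrt k$. It follows that, for $g\ge g_0$ and $0\le k\le L$,
\begin{equation}\label{eq:subexp}
g\big(\sqrt{L-k}-\sqrt L\big)+g_0\sqrt k\le g_0\big(\sqrt k+\sqrt{L-k}-\sqrt L\big)\le\tfrac12g_0\sqrt{k\wedge(L-k)}.
\end{equation}

\subsection{A functional equation}
Define
\[
\cZ(h,\zeta)=\sum_{N\ge0}\Gb^N\bE\big[e^{h|X_N|-\zeta S_N}\big]=\sum_{L\ge0}z_L(h)e^{-\zeta L},\qquad\cZ_0(\zeta)=\cZ(-\beta/2,\zeta),
\]
and
\begin{equation}\label{eq:W}
W_n(\zeta)=\prod_{k=1}^ne^{\Lambda(\theta-k\zeta)-\zeta}=\Gb^n\,\bE\big[e^{\theta X_n-\zeta(A_n+n)}\big].
\end{equation}
Since $\Gb\le1$ and $S_N\ge N+|X_N|$, we have
\begin{equation}\label{eq:crude}
\cZ(h,\eps)\le(1-e^{-\eps})^{-1}\qquad\text{for }\eps>0\text{ and }h\le\eps.
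\end{equation}

\begin{lemma}\label{lem:FE}
Let $J\ge1$. Assume either
\begin{enumerate}
\item[(a)] $\Re\zeta=\eps>0$ and $J\eps\le\theta\le\beta/2$, or
\item[(b)] $\beta>\beta_c$, $\Re\zeta=0$ and $-x\le\theta<x$.
\end{enumerate}
Then the series below converge absolutely, and
\begin{equation}\label{eq:FE}
\cZ(\theta,\zeta)=\sum_{n=0}^{J-1}W_n(\zeta)+\cZ_0(\zeta)\sum_{n=1}^JW_n(\zeta)\,\rho(\theta-n\zeta)+W_J(\zeta)\,\cZ(\theta-J\zeta,\zeta).
\end{equation}
Moreover, for $\beta>\beta_c$,
\begin{equation}\label{eq:mass}
\rho(x)\,\cZ_0(0)=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\ge0$ and $|\Re h|<\beta/2$. Correcting the terms with $y+k=-m<0$, we find
\[
\sum_ku^{2+|k|}e^{h|y+k|}=e^{\Lambda(h)+hy}+u^{2+y}\sum_{m\ge1}u^m\big(e^{hm}-e^{-hm}\big).
\]
We sum the geometric series and use symmetry to obtain, for all $y\in\Z$,
\[
\Gb\,\bE\big[e^{h|y+X_1|}\big]=e^{\Lambda(h)}\big(e^{h|y|}+\rho(h)\,u^{|y|}\big).
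\]
Applied to the last step of the walk, this gives
\begin{equation}\label{eq:onestep}
\cZ(h,\zeta)=1+e^{\Lambda(h-\zeta)-\zeta}\big(\cZ(h-\zeta,\zeta)+\rho(h-\zeta)\,\cZ_0(\zeta)\big).
\end{equation}
Iterating \eqref{eq:onestep} yields \eqref{eq:FE}, once convergence is checked.

In case (a), all terms of \eqref{eq:onestep} are non-negative when $\zeta=\eps<h\le\beta/2$. Starting from \eqref{eq:crude}, induction on $\lceil h/\eps\rceil$ shows that $\cZ(h,\eps)<\infty$ for $h\le\beta/2$. In case (b), $\cZ(\theta,0)\le\sum_N\Gb^N$ if $\theta\le0$, and $\cZ(\theta,0)\le2\sum_Ne^{N\Lambda(\theta)}$ if $0<\theta<x$. Both sums are finite. Finally, \eqref{eq:mass} is \eqref{eq:onestep} at $h=-x$ and $\zeta=0$.
\end{proof}

At $\beta_c$ the series $\cZ_0(0)$ diverges, and \eqref{eq:mass} is replaced by the following lemma. It is proved in Appendix \ref{app:airy}.

\begin{lemma}\label{lem:airy}
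Let $\beta=\beta_c$ and $\xi=(\kappa\eps)^{1/3}$. As $\eps\downarrow0$, uniformly in $0\le h\le\eps$,
\[
\cZ_0(\eps)\sim\frac{\kappa\,\mathsf a_0}{2u^2\mathsf a_1\,\xi},\qquad\cZ(h,\eps)\sim\frac b3\,\eps^{-2/3}.
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:main}: strong adsorption}\label{sec:strong}

In this section $x<\theta\le\beta/2$. This covers Cases (4), (7), (8) and part of Case (3). We abbreviate $I=I(\theta)>0$ and $h_n=\theta-n\eps$. The key point is that all terms of \eqref{eq:FE} are non-negative when $\zeta=\eps$.

\subsection{The generating function on the real axis}
Set
\[
\chi(\eps)=e^{-\theta-\Lambda(\theta)/2}\quad\text{if }\theta<\beta/2,\qquad\chi(\eps)=\sqrt{\eps/(2\pi)}\quad\text{if }\theta=\beta/2.
\]

\begin{lemma}\label{lem:W}
As $\eps\downarrow0$, uniformly in $1\le n\le\theta/\eps$,
\begin{equation}\label{eq:Wasym}
W_n(\eps)=\chi(\eps)\exp\Big\{\frac{I-I(h_n)}\eps+\frac{\Lambda(h_n)}2+h_n+O\Big(\eps+\frac1n\Big)\Big\}.
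\end{equation}
In particular, for $0\le n\le\theta/\eps$,
\begin{equation}\label{eq:Wbound}
W_n(\eps)\le Ce^{(I-I(h_n))/\eps}.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi$ smooth on $[0,\theta]$, the trapezoidal rule gives
\[
\sum_{k=1}^n\psi(h_k)=\frac1\eps\int_{h_n}^\theta\psi+\frac{\psi(h_n)-\psi(\theta)}2+O(\eps).
\]
If $\theta<\beta/2$, take $\psi=\Lambda$ and use $e^{-n\eps}=e^{h_n-\theta}$. If $\theta=\beta/2$, take $\psi(h)=\Lambda(h)+\log(\theta-h)$, which is smooth with $\psi(\theta)=-\beta$. The singular part is given by Stirling's formula,
\[
-\sum_{k=1}^n\log(k\eps)=-\frac1\eps\int_0^{n\eps}\log t\,\dd t-\frac12\log(n\eps)+\frac12\log\frac\eps{2\pi}+O\Big(\frac1n\Big).
\]
This proves \eqref{eq:Wasym}. Then \eqref{eq:Wbound} follows, because $\chi(\eps)e^{\Lambda(h_n)/2}$ is bounded for $n\ge1$.
\end{proof}

\begin{proposition}\label{prop:real}
As $\eps\downarrow0$,
\[
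\cZ(\theta,\eps)\sim\chi(\eps)\,e^{I/\eps}\times\begin{cases}2e^x\sqrt{2\pi/(v\eps)}&\text{if }\beta>\beta_c,\\ b\,\eps^{-2/3}&\text{if }\beta=\beta_c.\end{cases}
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:FE} with $J=\lfloor\theta/\eps\rfloor$, so that $0\le h_J<\eps$. By \eqref{eq:crude} and \eqref{eq:Wbound}, the terms in which $h_n$ is at a fixed distance from $x$ add up to $O(e^{(I-c)/\eps})$.

Suppose that $\beta>\beta_c$. Then the last term of \eqref{eq:FE} is among these negligible terms. As $h\to x$ and $\eps\to0$, we have $I(h)\sim v(h-x)^2/2$, and $1+\rho(h)\cZ_0(\eps)\to2$ by \eqref{eq:mass}. By \eqref{eq:Wasym} and Laplace's method,
\[
\cZ(\theta,\eps)\sim2\chi(\eps)\,e^{I/\eps+x}\,\frac1\eps\int_\R e^{-vh^2/(2\eps)}\,\dd h,
\]
which is the claim.

Suppose that $\beta=\beta_c$, and write $h_n=t\xi$ with $\xi=(\kappa\eps)^{1/3}$. Locally uniformly in $t$, we have $I(h_n)/\eps\to t^3/3$. Since $\rho'(0)=2u^2/\kappa$, Lemma \ref{lem:airy} gives $\rho(h_n)\cZ_0(\eps)\to t\mathsf a_0/\mathsf a_1$. For domination we have $I(h_n)/\eps\ge ct^3$ and $\rho(h_n)\cZ_0(\eps)\le Ct$. The last term of \eqref{eq:FE} now contributes, and we get
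\[
\frac{\cZ(\theta,\eps)}{\chi(\eps)e^{I/\eps}}\sim\frac\xi\eps\int_0^\infty e^{-t^3/3}\Big(1+\frac{\mathsf a_0}{\mathsf a_1}t\Big)\dd t+\frac b3\,\eps^{-2/3}.
\]
We have $\int_0^\infty e^{-t^3/3}\dd t=1/(3\mathsf a_1)$, $\int_0^\infty te^{-t^3/3}\dd t=1/(3\mathsf a_0)$ and $\xi/\eps=\mathsf a_1b\,\eps^{-2/3}$. The right-hand side is therefore $b\,\eps^{-2/3}$.
\end{proof}

\subsection{Extraction of the coefficients}\label{sec:LLT}

\begin{proposition}\label{prop:coef}
With $\eps=\sqrt{I/L}$,
\[
z_L(\theta)\sim\frac{\eps^{3/2}}{2\sqrt{\pi I}}\,e^{\eps L}\,\cZ(\theta,\eps).
\]
\end{proposition}

\begin{proof}
Let $Y$ be a random variable with $\mathbb P(Y=m)=z_m(\theta)e^{-\eps m}/\cZ(\theta,\eps)$, and let $\Sigma^2=2I/\eps^3$. We must show that $\sqrt{2\pi}\,\Sigma\,\mathbb P(Y=L)\to1$.

By Proposition \ref{prop:real}, $\cZ(\theta,\eps)$ is equivalent to a constant times a power of $\eps$ times $e^{I/\eps}$. For $t\in\R$ we have $I/(\eps-t/\Sigma)=I/\eps+tL/\Sigma+t^2/2+o(1)$. Hence
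\[
\mathbb E\big[e^{t(Y-L)/\Sigma}\big]=e^{-tL/\Sigma}\,\frac{\cZ(\theta,\eps-t/\Sigma)}{\cZ(\theta,\eps)}\longrightarrow e^{t^2/2},
\]
and $(Y-L)/\Sigma$ converges in law to $\mathcal N$.

Next we bound the characteristic function of $Y$. Fix $\theta'\in(x,\theta)$, and apply \eqref{eq:FE} with $\zeta=\eps+it$, $|t|\le\pi$, and $J=\lfloor(\theta-\theta')/\eps\rfloor$. For $n\le J$ we have $I(h_n)\ge I(\theta')>0$, $|W_n(\zeta)|\le W_n(\eps)$ and $|\rho(\theta-n\zeta)|\le C$. By \eqref{eq:crude} and \eqref{eq:Wbound}, the first two sums in \eqref{eq:FE} are $O(e^{(I-c)/\eps})$. By \eqref{eq:fourier}, the last term is bounded in modulus by
\[
e^{-c\min(J^3t^2,J)}\,W_J(\eps)\,\cZ(h_J,\eps)\le e^{-c\min(J^3t^2,J)}\,\cZ(\theta,\eps).
\]
The inequality holds because all terms of \eqref{eq:FE} are non-negative at $\zeta=\eps$. Therefore
\[
\big|\mathbb E[e^{-itY}]\big|\le e^{-c\Sigma^2t^2}+Ce^{-c/\eps},\qquad|t|\le\pi.
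\]
Fourier inversion and dominated convergence now give
\[
\Sigma\,\mathbb P(Y=L)=\frac1{2\pi}\int_{-\pi\Sigma}^{\pi\Sigma}\mathbb E\big[e^{-it(Y-L)/\Sigma}\big]\,\dd t\longrightarrow\frac1{\sqrt{2\pi}}.\qedhere
\]
\end{proof}

Since $\eps L+I/\eps=2\sqrt{IL}$, Propositions \ref{prop:real} and \ref{prop:coef} give Cases (4), (7) and (8), as well as Case (3) for $\theta>x$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:window}: weak adsorption}\label{sec:weak}

In this section $\beta>\beta_c$ and $|\theta|\le x$, and all estimates are uniform in $\theta$. Here $g\le0$, so there is no saddle point with $\eps>0$. We use \eqref{eq:FE} on the imaginary axis instead.

\subsection{Auxiliary partition functions}
For $j,m\in\Z$ let
\[
D_m^{(j)}(\theta)=\sum_{n\ge1}\Gb^n\,\bE\big[e^{\theta X_n};\ A_n+jn=m\big].
\]
There is no positivity constraint in this sum. The symmetry of $X$ gives
\begin{equation}\label{eq:sym}
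D_{-m}^{(j)}(\theta)=D_m^{(-j)}(-\theta).
\end{equation}

\begin{lemma}\label{lem:D}
Fix $j\in\Z$. Then $D_m^{(j)}(\theta)\le C$ for all $m\in\Z$, and as $m\to+\infty$,
\[
D_m^{(j)}(\theta)\sim\frac{e^{j(x-\theta)-\Lambda(\theta)/2}}{\sqrt{2vm}}\,e^{-2\sqrt{I(\theta)m}}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:tilt} with $h_k\equiv\theta$, together with \eqref{eq:nonunif} and $\Lambda(\theta)\le0$. This bounds the $n$-th term by $Cn^{-3/2}$, which proves the first claim.

For the second, recall $s$, $\mu$ and $\tau$ from \eqref{eq:ibp}. Take $h_k=\theta+sk/n$ and $n_*=\sqrt{m/\mu}$. Then $\sum_kh_kU_k=\theta X_n+sA_n/n$, and the trapezoidal rule gives
\[
\sum_{k=1}^n\Lambda(h_k)=-ns\mu-\tfrac12\Lambda(\theta)+O(1/n).
\]
Moreover, $sm/n+ns\mu=2\sqrt{I(\theta)m}+s\mu(n-n_*)^2/n$. So \eqref{eq:tilt} yields, for every event $B$,
\begin{multline}\label{eq:term}
\Gb^n\,\bE\big[e^{\theta X_n};\ A_n+jn=m,\ B\big]\\
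=e^{js-\Lambda(\theta)/2-2\sqrt{I(\theta)m}+O(1/n)}\ e^{-s\mu(n-n_*)^2/n}\ \tP_\bh(A_n=m-jn,\ B).
\end{multline}
Under $\tP_\bh$, the area $A_n$ has mean $\mu n^2+O(n)$ and variance $\tau^2n^3+O(n^2)$. Hence $m-jn$ differs from this mean by $\mu(n_*^2-n^2)+O(n)$.

Take for $B$ the whole space. For $n=n_*+t\sqrt{n_*}$ with $|t|\le T$, by \eqref{eq:llt} the product of the last two factors in \eqref{eq:term} is equivalent to
\[
\frac{e^{-s\mu t^2-2\mu^2t^2/\tau^2}}{\sqrt{2\pi\tau^2n_*^3}}=\frac{e^{-\mu vt^2/\tau^2}}{\sqrt{2\pi\tau^2n_*^3}},
\]
where the equality uses \eqref{eq:ibp}. For $|n-n_*|>T\sqrt{n_*}$, by \eqref{eq:nonunif} this product is at most $Cn_*^{-1/2}(n-n_*)^{-2}$. These terms add up to at most $C/(Tn_*)$. Letting $m\to\infty$ and then $T\to\infty$, we find that the sum of the products over $n$ is equivalent to
\[
\frac1{n_*\sqrt{2\pi\tau^2}}\int_\R e^{-\mu vt^2/\tau^2}\,\dd t=\frac1{\sqrt{2vm}}.\qedhere
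\]
\end{proof}

\subsection{Proof of Case (3) for \texorpdfstring{$\theta\le x$}{theta <= x}}
Let $|\theta|<x$ and $\zeta\in i\R$. Since $|W_J(\zeta)|\le e^{J\Lambda(\theta)}$ and $\Lambda(\theta)<0$, we may let $J\to\infty$ in \eqref{eq:FE}. By \eqref{eq:W}, both sides are absolutely convergent Fourier series. Comparing the coefficients of $e^{-\zeta L}$ for $L\ge1$ gives the exact formula
\begin{equation}\label{eq:exact}
z_L(\theta)=D_L^{(1)}(\theta)+\sum_{k\ge0}z_k^0\,Q_{L-k},\qquad Q_m=\frac{e^\theta D_m^{(2)}(\theta)-e^{-\theta}D_m^{(0)}(\theta)}{2\sinh(\beta/2)}.
\end{equation}
Let
\[
d_m=\frac{e^{x-\theta-\Lambda(\theta)/2}}{\sqrt{2vm}}\,e^{-2\sqrt{I(\theta)m}}.
\]
By Lemma \ref{lem:D}, $D_m^{(1)}\sim d_m$ and $Q_m\sim\rho(x)d_m$ as $m\to+\infty$, and $Q$ is bounded. Proposition \ref{prop:known}(3) and \eqref{eq:subexp} then give, for $0\le k\le L$,
\begin{equation}\label{eq:dom}
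\frac{z_k^0\,|Q_{L-k}|}{d_L}\le\frac{C\sqrt L}{(1+k)^{3/4}(1+L-k)^{1/2}}\,e^{\frac12g_0\sqrt{k\wedge(L-k)}}.
\end{equation}
The right-hand side is at most $Ce^{g_0\sqrt k/2}$ for $k\le L/2$, and its sum over $k>L/2$ is $O(L^{-1/4})$. By dominated convergence and \eqref{eq:mass},
\[
\sum_{k=0}^Lz_k^0\,Q_{L-k}\sim\rho(x)\,\cZ_0(0)\,d_L=d_L.
\]
Thus, uniformly in $|\theta|<x$,
\begin{equation}\label{eq:twoterms}
z_L(\theta)=(2+o(1))\,d_L+R_L,\qquad R_L=\sum_{k\ge1}z_{L+k}^0\,Q_{-k}.
\end{equation}
We have $|R_L|\le Ce^{g_0\sqrt L}$. This is $o(d_L)$ uniformly in $\theta\in[\theta_0,x)$, for any $\theta_0>-x$, because $I(\theta_0)<I_0$. For fixed $L$, both $z_L(\theta)$ and $d_L$ are continuous in $\theta$. So the uniform estimate $z_L(\theta)\sim2d_L$ extends to $\theta=x$. This completes Case (3).

\subsection{Proof of Theorem \ref{thm:window} and of Case (2)}
Fix $w>0$ and let $\theta=-x+wL^{-1/4}$. Now $R_L$ has the same order as $d_L$. Write $e_L=L^{-1/2}e^{g_0\sqrt L}$. Since $I(\theta)=I_0-\frac12vw^2L^{-1/2}+O(L^{-3/4})$,
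\begin{equation}\label{eq:win1}
\frac{2d_L}{e_L}\longrightarrow\sqrt{2/v}\;e^{2x+\sigma^2w^2/2}=\mathsf K\int_\R e^{wy-y^2/(2\sigma^2)}\,\dd y,\qquad\mathsf K:=\frac{e^{2x}I_0^{1/4}}{v\sqrt\pi}.
\end{equation}

Write $k=t\sqrt L$ in $R_L$. We have $I(-\theta)\sim\frac12vw^2L^{-1/2}$. By \eqref{eq:sym}, Lemma \ref{lem:D} and Proposition \ref{prop:known}(3), locally uniformly in $t>0$,
\[
Q_{-k}\sim-\rho(x)\,\frac{e^{-w\sqrt{2vt}}}{L^{1/4}\sqrt{2vt}},\qquad z_{L+k}^0\sim K_0\,L^{-3/4}e^{g_0\sqrt L}\,e^{-\sqrt{I_0}\,t}.
\]
For domination we have $|Q_{-k}|\le Ck^{-1/2}$ and $\sqrt{L+k}-\sqrt L\ge\frac13\min(t,\sqrt t)$. Substituting $y=-\sqrt{2vt}$ and using $\rho(x)=u^2v$, we get
\begin{equation}\label{eq:win2}
\frac{R_L}{e_L}\longrightarrow-\rho(x)K_0\int_0^\infty\frac{e^{-\sqrt{I_0}\,t-w\sqrt{2vt}}}{\sqrt{2vt}}\,\dd t=-u^2K_0\int_{-\infty}^0e^{wy-y^2/(2\sigma^2)}\,\dd y.
\end{equation}

It remains to identify $K_0$, which we do by positivity. Let $\nu_L$ be the measure on $[0,\infty)$ obtained by placing, for each $y\in\Z$, the mass $e^{-x|y|}p_L(y)/e_L$ at the point $|y|/L^{1/4}$. By \eqref{eq:rw}, $\int e^{wy}\nu_L(\dd y)=z_L(-x+wL^{-1/4})/e_L$. By \eqref{eq:twoterms}--\eqref{eq:win2}, for every $w>0$ this converges to $\int e^{wy}\nu(\dd y)$, where
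\[
\nu(\dd y)=\big(\mathsf K-u^2K_0\mathbf 1_{\{y<0\}}\big)\,e^{-y^2/(2\sigma^2)}\,\dd y.
\]
All exponential moments of the $\nu_L$ are thus bounded. Hence the sequence is weakly relatively compact, and exponential moments pass to the limit along convergent subsequences.

Any limit point $\nu'$ has the same Laplace transform as $\nu$ for $w>0$, and hence for $\Re w>0$ by analyticity. The finite signed measures $e^y\nu'(\dd y)$ and $e^y\nu(\dd y)$ then have the same Fourier transform, so $\nu'=\nu$. But $\nu'$ is carried by $[0,\infty)$. This forces
\begin{equation}\label{eq:K0}
u^2K_0=\mathsf K.
\end{equation}
So $\nu_L$ converges to $\mathsf Ke^{-y^2/(2\sigma^2)}\mathbf 1_{\{y\ge0\}}\dd y$, and $\int e^{wy}\nu_L(\dd y)$ converges accordingly for every $w\in\R$. This is the first claim of Theorem \ref{thm:window}, and $w=0$ gives Case (2). The second claim follows because $\nu_L$, once normalized, is the law of $|\ell_1|/L^{1/4}$ under $P_{L,\beta,\delta_c}$. \qed

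\section{Proof of Theorem \ref{thm:main}: the remaining cases}\label{sec:desorbed}

\subsection{Cases (1) and (5): the desorbed regime}

\begin{lemma}\label{lem:ratio}
For $y\in\Z$ and $L\ge1$,
\[
p_L(y)\le C(1+|y|)^3e^{x|y|}\,z_L^0,\qquad\text{and}\qquad\lim_{L\to\infty}\frac{p_L(y)}{z_L^0}=u^2\cosh(xy).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:known}, $z_{L+1}^0\sim z_L^0$. Start from $F_L(0)=z_L^0$ and $F_L(1)=F_L(-1)$. Induction on $|y|$ in \eqref{eq:three} shows that $F_L(y)/z_L^0$ has a limit $\varphi(y)$. This limit is even, $\varphi(0)=1$, and
\[
\varphi(y+1)+\varphi(y-1)=(u^{-1}+u^3)\,\varphi(y)=2\cosh(x)\,\varphi(y).
\]
Hence $\varphi(y)=\cosh(xy)$, and the first line of \eqref{eq:three} gives the limit of $p_L(y)/z_L^0$.

For the bound we may assume $y\ge1$. Take a path $(X_1,\dots,X_N)$ counted in $p_L(y)$ and a path $(X'_1,\dots,X'_{N'})$ counted in $p_m(y)$. The concatenation $(X_1,\dots,X_N,X'_{N'},\dots,X'_1)$ is counted in $z_{L+m}^0$, with the product of the two weights. For given $L$ this map is injective. With Proposition \ref{prop:known} we get
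\[
p_L(y)\,p_m(y)\le z_{L+m}^0\le Cz_L^0.
\]
It therefore suffices to prove that $\sum_{m\le Cy^3}p_m(y)\ge ce^{-xy}$.

Let $\tP$ be the law of the walk with all increments tilted by $x$. Its drift is $v\ge0$. Let $T=\inf\{n\colon X_n\ge y\}$. By the central limit theorem and Kolmogorov's inequality,
\[
\tP\big(T\le y^2,\ \min\nolimits_{n<T}X_n\ge-Cy\big)\ge c.
\]
The increments have geometric tails. So, given $T$ and $(X_n)_{n<T}$, we have $X_T=y$ with probability $1-ue^x$. On the resulting event, $S_T\le Cy^3$. Since $\Lambda(x)=0$, \eqref{eq:tilt} gives
\[
\sum_{m\le Cy^3}p_m(y)\ge e^{-xy}\,\tP(X_T=y,\ S_T\le Cy^3)\ge ce^{-xy}.\qedhere
\]
\end{proof}

For $\theta<-x$, dominated convergence in \eqref{eq:rw} now gives
\[
\frac{z_L(\theta)}{z_L^0}\longrightarrow u^2\sum_{y\in\Z}e^{\theta|y|}\cosh(xy)=\frac{u^2\sinh|\theta|}{\cosh\theta-\cosh x}.
\]
For $\beta>\beta_c$, this and \eqref{eq:K0} prove Case (1). For $\beta=\beta_c$, Proposition \ref{prop:known}(2) implies that $\cZ_0(\eps)\sim K_0\Gamma(1/3)\eps^{-1/3}$. Comparing with Lemma \ref{lem:airy} gives $u^2K_0=\kappa^{2/3}/(2\cdot3^{1/3}\Gamma(2/3))$, which proves Case (5).

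\subsection{Case (6): the end of the critical curve}
Let $\beta=\beta_c$ and $\theta=0$, so that $\Gb=1$. Write $M_m=M_m(0)$.

\begin{lemma}\label{lem:meander}
We have $M_m\le Cm^{-2/3}$ for all $m\ge2$.
\end{lemma}

\begin{proof}
We have $M_m=\sum_{N\le m/2}q_N$, where $q_N=\bP(X_1,\dots,X_N>0,\ A_N=m-N)$. Let $n=\lfloor N/2\rfloor$ and $E=\{X_1,\dots,X_n>0\}$. Then $\bP(E)\le CN^{-1/2}$ \cite[Section XII.7]{Feller}. Write
\[
A_N=A_n+(N-n)X_n+A',
\]
where $A'$ is independent of $(X_i)_{i\le n}$ and has the law of $A_{N-n}$. By \eqref{eq:nonunif}, $q_N\le CN^{-2}$. This suffices for the sum over $N>m^{2/3}$.

Let $N\le m^{2/3}$. Since $m-N\ge m/2$, either $A'\ge m/4$ or $\max_{i\le n}X_i\ge m/(4N)$. By \eqref{eq:nonunif}, the first event contributes at most $CN^{-1/2}N^{3/2}m^{-2}$ to $q_N$.

For the second event, stop the martingale $X$ at the first time $i\ge1$ at which $X_i\notin(0,R)$. The undershoot below $0$ is geometric, so the probability of leaving through $[R,\infty)$ is at most $C/R$. Taking $R=m/(4N)$ and using \eqref{eq:nonunif} again, we see that the second event contributes at most $C(N/m)N^{-3/2}$. Both bounds sum to $O(m^{-2/3})$ over $N\le m^{2/3}$.
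\end{proof}

By Proposition \ref{prop:known}(2) and Lemma \ref{lem:ratio}, $p_k(0)$ and $r_k$ are equivalent to constant multiples of $k^{-2/3}$. Taking Laplace transforms in \eqref{eq:renewal} and using Lemma \ref{lem:airy}, we get $\sum_mM_me^{-\eps m}\sim c\,\eps^{-1/3}$. Karamata's theorem \cite[Section XIII.5]{Feller} gives $\sum_{m\le L}M_m\sim c'L^{1/3}$. Hence there is $c''>0$ such that, for every $\eta\in(0,1/2)$,
\[
L^{1/3}\sum_{m\le(1-\eta)L}M_m\,r_{L-m}\longrightarrow c''\int_0^{1-\eta}t^{-2/3}(1-t)^{-2/3}\,\dd t.
\]
By Lemma \ref{lem:meander}, the other terms of \eqref{eq:renewal} add up to at most $C\eta^{1/3}L^{-1/3}$ for large $L$. So $L^{1/3}z_L(0)$ converges to some $K>0$. It follows that $\cZ(0,\eps)\sim K\Gamma(2/3)\eps^{-2/3}$, and Lemma \ref{lem:airy} gives $K=b/(3\Gamma(2/3))$. This completes the proof of Theorems \ref{thm:main} and \ref{thm:g}. \qed

\section{Proof of Theorems \ref{thm:bead} and \ref{thm:shape}}\label{sec:shape}

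\subsection{Proof of Theorem \ref{thm:bead}(1)}
By Theorem \ref{thm:main}, $P_{L,\beta,\delta}(\mathsf B=0)\le z_L^0/z_L(\theta)\to0$. By \eqref{eq:renewal}, for $0\le k\le L-2$,
\[
P_{L,\beta,\delta}(\mathsf B=L-k)\le\frac{z_k^0\,z_{L-k}(\theta)}{z_L(\theta)}.
\]
If $\delta<\beta$, Theorem \ref{thm:main} and \eqref{eq:subexp} bound this by the right-hand side of \eqref{eq:dom}. If $\delta=\beta$, then $g>0$ and it is at most $Cz_k^0$. In both cases $L-\mathsf B$ is tight. \qed

\subsection{The shape in the desorbed regime}
Let $\beta>\beta_c$ and $\theta<-x$. By Lemma \ref{lem:ratio}, $|\ell_1|$ is tight under $P_{L,\beta,\delta}$. For every event $B$ and every $R>0$,
\[
P_{L,\beta,\delta}(B)\le e^{\delta R}P_{L,\beta,0}(B)+P_{L,\beta,\delta}(|\ell_1|>R).
\]
So Theorem \ref{thm:shape} follows from Proposition \ref{prop:known}(4) in this case.

\subsection{Regular beads}
From now on $\theta\ge-x$, with $\theta>0$ if $\beta=\beta_c$. Fix $\eta>0$. For a walk of $n$ steps put $Y_i=X_{n+1-i}=\sum_{k\ge i}U_k$. When this walk encodes the first bead, $Y_i=|\ell_i|$. Call the walk \emph{regular} if, for all $i\le n$,
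\[
\big|n-a\sqrt L\big|\le\eta\sqrt L,\qquad\big|Y_i-\sqrt L\,\gamma(i/\sqrt L)\big|\le\eta\sqrt L,\qquad\Big|\sum_{k\le i}(-1)^kU_k\Big|\le\eta\sqrt L.
\]
When $\delta=\beta$ we drop the third condition, and we require the second only for $i\ge\eta\sqrt L$.

The heights of the midpoints of the stretches $i$ and $i+1$ differ by $(\ell_i+\ell_{i+1})/2$. Within the first bead this equals $\operatorname{sgn}(\ell_1)(-1)^{i-1}U_i/2$. So the third condition keeps all these midpoints within $\eta\sqrt L$ of the height $\ell_1/2$. To prove Theorem \ref{thm:shape}, it is therefore enough to show that, for every $\eta>0$ and with probability tending to one,
\begin{enumerate}
\item[(i)] the first bead is non-empty and regular;
\item[(ii)] the rest of the polymer has $o(\sqrt L)$ stretches and diameter $O(\eta\sqrt L)$.
\end{enumerate}
Property (ii) also implies Theorem \ref{thm:bead}(2). The first bead is non-empty with probability tending to one, since $z_L^0/z_L(\theta)\to0$.

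We use the tilts
\[
h_k=\theta+(x-\theta)\frac kn\quad\text{if }\theta\le x,\qquad h_k=(\theta-k\eps)^+\ \text{ with }\eps=\sqrt{I(\theta)/L}\quad\text{if }\theta>x.
\]

\begin{lemma}\label{lem:regular}
There are $\eta'\in(0,\eta)$ and $c>0$ such that, for large $L$ and $|n-a\sqrt L|\le\eta'\sqrt L$,
\[
\tP_\bh(\text{not regular})\le e^{-c\sqrt L}.
\]
\end{lemma}

\begin{proof}
In both cases $h_k=\theta+\lambda k/\sqrt L+O(\eta')$ for $k\le n$. The tilts involved in the definition of regularity stay in a compact subset of $(-\beta/2,\beta/2)$. So, for the relevant $i$,
\[
\tE_\bh[Y_i]=\sum_{k=i}^n\Lambda'(h_k)=\sqrt L\,\big(\gamma(i/\sqrt L)+O(\eta')+o(1)\big).
\]
If $\delta<\beta$, the sequence $\Lambda'(h_k)$ is monotone and bounded, so its alternating partial sums are bounded. We choose $\eta'$ small, and conclude by \eqref{eq:bernstein} and a union bound over $i$.
\end{proof}

\subsection{Weak adsorption}
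Let $\beta>\beta_c$ and $|\theta|\le x$. Property (ii) follows from Theorem \ref{thm:bead}(1). By the same theorem, it suffices to prove (i) on $\{\mathsf B=m\}$, where $m=L-k$ and $k$ is fixed. By \eqref{eq:renewal}, \eqref{eq:term} and Theorem \ref{thm:main}, the probability that $\mathsf B=m$ and the first bead is not regular is at most
\[
C\sqrt L\ \sum_{n\le m}\tP_\bh(A_n=m-n,\ \text{not regular}).
\]
Lemma \ref{lem:regular} handles the terms with $|n-a\sqrt L|\le\eta'\sqrt L$. For the other terms, note that $a=\mu^{-1/2}$ by \eqref{eq:ibp}. So $m-n$ differs from the mean $\mu n^2+O(n)$ of $A_n$ by at least $c(n^2+L)$. Applying \eqref{eq:bernstein} to $A_n/n$ bounds each such term by $2e^{-c(n+L/n)}\le2e^{-c\sqrt L}$. This proves (i).

\subsection{Strong adsorption}
Let $\theta>x$, $I=I(\theta)$, $\eps=\sqrt{I/L}$ and $J=\lfloor\theta/\eps\rfloor$. We first show that, for small $\eps$ and all $n\ge0$,
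\begin{equation}\label{eq:blocks}
\bE\big[e^{-\eps\sum_{i\le n}|X_i|}\big]\le Ce^{-cn\eps^{2/3}}.
\end{equation}
Cut time into blocks of length $n_0=\lceil\eps^{-2/3}\rceil$. If a block starts from $y$, its contribution to $\sum|X_i|$ is at least $|n_0y+A_{n_0}|$, where $A_{n_0}$ is the area of the shifted walk. By \eqref{eq:nonunif}, this exceeds $c/\eps$ with probability at least $1/2$, uniformly in $y$. The Markov property then gives \eqref{eq:blocks}.

By Theorem \ref{thm:main}, $z_L(\theta)\ge L^{-1}e^{\eps L+I/\eps}$ for large $L$. We use the factorization leading to \eqref{eq:renewal}, insert the factor $e^{\eps(L-S_N)}=1$, and drop the constraint on the total length. The probability that the first bead lies in a set $B_1$ and the rest of the polymer lies in a set $B_2$ is then at most
\begin{equation}\label{eq:product}
2L\,e^{-I/\eps}\Big(\sum_{n\ge1}\Gb^n\,\bE\big[e^{\theta X_n-\eps S_n};\ X_1,\dots,X_n>0,\ B_1\big]\Big)\Big(\sum_{k\ge0}\bE\big[e^{-\eps S_k};B_2\big]\Big).
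\end{equation}
The first sum is always at most $\cZ(\theta,\eps)\le Ce^{I/\eps}/\eps$, and the second is always at most $C/\eps$.

\emph{Proof of (ii).} Let $B_2$ be the event that $k>\eps^{-3/4}$ or $\sum_{i\le k}|X_i-X_{i-1}|>\eta\sqrt L$. By \eqref{eq:blocks} and Chernoff's bound, the second sum in \eqref{eq:product} is $O(e^{-L^c})$. Outside $B_2$, the rest of the polymer has $O(L^{3/8})$ stretches. Their lengths, and the differences in height between their midpoints, are at most $\eta\sqrt L$. This proves (ii).

\emph{Proof of (i).} Let $B_1$ be the event that the bead is not regular, and let $t_n$ be the $n$-th term of the first sum in \eqref{eq:product}. It suffices to show that $\sum_nt_n=O(e^{I/\eps-L^c})$.

For $n\le J$, \eqref{eq:tilt} gives $t_n\le W_n(\eps)\tP_\bh(B_1)$. For $n>J$ we write
\[
\theta Y_1-\eps\sum_{i\le n}Y_i=\sum_{k\le J}h_kU_k+h_JY_{J+1}-\eps\sum_{i>J}Y_i.
\]
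Since $0\le h_J<\eps$, the $Y_i$ are positive, and $h_k=0$ for $k>J$, this gives
\begin{equation}\label{eq:beyond}
t_n\le W_J(\eps)\,\Gb^{\,n-J}\ \tE_\bh\big[e^{-\eps\sum_{i>J+1}|Y_i|};B_1\big].
\end{equation}
We now distinguish three ranges of $n$.
\begin{itemize}
\item If $|n-a\sqrt L|\le\eta'\sqrt L$, then Lemma \ref{lem:regular} and \eqref{eq:Wbound} give $t_n\le Ce^{I/\eps-c\sqrt L}$.
\item If $n\le J$ is not in the first range, then $|h_n-x|\ge c$, because $\theta-\eps a\sqrt L=x$. So \eqref{eq:Wbound} gives the same bound.
\item Let $n>J$ be outside the first range. If $\beta>\beta_c$, then $\Gb<1$ and $I(0)>0$, so these terms add up to $O(e^{I/\eps-c\sqrt L})$. If $\beta=\beta_c$, then $J=\lfloor a\sqrt L\rfloor$, so $n-J\ge\eta'\sqrt L$. The variables $(Y_i)_{i>J+1}$ form an untilted walk read backwards. By \eqref{eq:blocks} and \eqref{eq:beyond}, these terms add up to $O(e^{I/\eps-cL^{1/6}})$.
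\end{itemize}
This proves (i), and completes the proofs of Theorems \ref{thm:bead} and \ref{thm:shape}. \qed

\appendix

\section{Proof of Lemma \ref{lem:local}}\label{app:local}

Let $r=ue^{|h|}\in[u,1)$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:factor}
\big|e^{\Lambda(h+it)-\Lambda(h)}\big|\le\frac{1-r}{|1-re^{it}|}\le\big(1+4u\sin^2(t/2)\big)^{-1/2}\le e^{-c\sin^2(t/2)}.
\end{equation}
If $|t|\le\pi/n$, then $\sum_{k\le n}\sin^2(kt/2)\ge n^3t^2/(3\pi^2)$. If $\pi/n\le|t|\le\pi$, then $|\sin(t/2)|\ge1/n$, and
\[
\sum_{k=1}^n\sin^2(kt/2)=\frac{2n+1}4-\frac{\sin((2n+1)t/2)}{4\sin(t/2)}\ge\frac n4.
\]
This proves \eqref{eq:fourier}.

Let $\varphi_k$ be the characteristic function of $k(U_k-\Lambda'(h_k))$, and let $\Psi=\prod_k\varphi_k$. The variance $V$ is of order $n^3$, and the third absolute moments of these variables add up to $O(n^4)$. By Lyapunov's theorem, $\Psi(t/\sqrt V)\to e^{-t^2/2}$, uniformly in $\bh$. Fourier inversion, with \eqref{eq:fourier} for domination, gives \eqref{eq:llt} and the bound $\tP_\bh(A_n=m)\le Cn^{-3/2}$.

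Next, $|\varphi_k'(t)|\le Ck^2|t|$ and $|\varphi_k''(t)|\le Ck^2$. Omitting two of the bounds \eqref{eq:factor} from their product costs only a constant. Hence
\[
(m-\bar m)^2\,\tP_\bh(A_n=m)\le\frac1{2\pi}\int_{-\pi}^\pi|\Psi''|\le C\int_{-\pi}^\pi(n^3+n^6t^2)\,e^{-c\min(n^3t^2,n)}\,\dd t\le Cn^{3/2}.
\]
Together with the previous bound, this proves \eqref{eq:nonunif}. \qed

\section{Proof of Lemma \ref{lem:airy}}\label{app:airy}

Let $F(y)=\sum_LF_L(y)e^{-\eps L}$. This function is positive and even, it is summable by \eqref{eq:crude}, and $F(0)=\cZ_0(\eps)$. At $\beta_c$ we have $u+u^{-1}=2+\kappa$ and $u^2(u^{-1}-u)=\kappa$. So \eqref{eq:three} becomes
\begin{equation}\label{eq:discreteairy}
F(y+1)-2F(y)+F(y-1)=\kappa\big(1-e^{-\eps(|y|+1)}\big)F(y)-\kappa u^{-2}\mathbf 1_{\{y=0\}}.
\end{equation}
In particular $F$ is convex on $\{y\ge0\}$. Being summable, it is also decreasing there.

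Let $\varphi_\eps\colon[0,\infty)\to[0,1]$ be the piecewise linear function with $\varphi_\eps(\xi y)=F(y)/F(0)$, and let $\varphi_\eps'$ be its right derivative. By convexity, $\varphi_\eps'(1)\in[-1,0]$. By \eqref{eq:discreteairy}, the jump of $\varphi_\eps'$ at $t=\xi y>0$ is $\xi(t+o(1))\varphi_\eps(t)$, locally uniformly in $t$. Hence, along subsequences, $\varphi_\eps$ and $\varphi_\eps'$ converge locally uniformly on $[0,\infty)$. Any limit is a bounded solution of $\varphi''=t\varphi$ with $\varphi(0)=1$, and so it equals $\Ai/\mathsf a_0$.

At $y=0$, equation \eqref{eq:discreteairy} reads
\[
F(0)\big(-2\xi\varphi_\eps'(0)+O(\eps)\big)=\kappa u^{-2}.
\]
Since $\varphi_\eps'(0)\to-\mathsf a_1/\mathsf a_0$ and $\eps=o(\xi)$, the first claim follows.

Summing \eqref{eq:discreteairy} over $y$ gives
\begin{equation}\label{eq:sumrule}
\sum_y\big(1-e^{-\eps(|y|+1)}\big)F(y)=u^{-2}.
\end{equation}
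Hence $\sum_{|y|\ge T/\xi}F(y)\le C\xi^{-2}/T$ for fixed $T$ and small $\eps$. Since $\int_0^\infty\Ai=1/3$, we obtain
\[
u^2\sum_yF(y)\sim\frac{2u^2F(0)}{3\mathsf a_0\,\xi}\sim\frac{\kappa}{3\mathsf a_1\xi^2}=\frac b3\,\eps^{-2/3}.
\]
Finally, \eqref{eq:three} gives $\cZ(h,\eps)=1+u^2\sum_ye^{h|y|-\eps(|y|+1)}F(y)$. For $0\le h\le\eps$, this differs from $u^2\sum_yF(y)$ by at most $1$, by \eqref{eq:sumrule}. \qed

\section{Proof of Proposition \ref{prop:outside}}\label{app:outside}

Here $\beta\ge0$ is arbitrary. For $k\ge0$ let
\[
V_L(k)=\sum_{\ell\in\Omega_L}e^{\beta(k\,\tilde\wedge\,\ell_1)+H_{\beta,0}(\ell)},
\]
with $V_0\equiv1$ and $V_L\equiv0$ for $L<0$. This quantity is non-decreasing in $k$ and constant for $k\ge L$, and $V_L(0)=Z_{L,\beta,0}$. Decomposing according to the first stretch gives, for $L\ge1$ and $k\ge1$,
\begin{gather}
Z_{L,\beta,\delta}=\sum_{j\in\Z}e^{\delta|j|}\,V_{L-|j|-1}(|j|),\label{eq:first}\\
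V_L(k)-V_L(k-1)=\big(e^{\beta k}-e^{\beta(k-1)}\big)\sum_{j\ge k}V_{L-j-1}(j).\label{eq:incr}
\end{gather}
Let $p>\beta$ be such that $e^{-pL}Z_{L,\beta,0}$ is bounded, and put $\bar V_L(k)=e^{-pL}V_L(k)$. By \eqref{eq:incr},
\begin{equation}\label{eq:incr2}
0\le\bar V_L(k)-\bar V_L(k-1)\le Ce^{-(p-\beta)k}\max_{L'<L}\bar V_{L'}(\infty).
\end{equation}
For $k_0$ large, it follows that $\bar V_L(\infty)\le e^{\beta k_0}\bar V_L(0)+\frac12\max_{L'<L}\bar V_{L'}(\infty)$. By induction on $L$, the quantity $\bar V_L(k)$ is bounded uniformly in $L$ and $k$.

For Item (3), take $p\in(f(\beta,0),\delta)$. Dominated convergence in \eqref{eq:first} gives
\[
e^{-\delta L}Z_{L,\beta,\delta}\longrightarrow2\sum_{m\ge0}e^{-\delta(m+1)}V_m(\infty)\in(0,\infty).
\]

For Items (1) and (2), take $p=f(\beta,0)$. Then $\bar V_L(0)$ has a positive limit. This is Proposition \ref{prop:known}(1) if $\beta>0$. If $\beta=0$, it follows from $\sum_{L\ge0}V_L(0)q^L=(1-q)/(1-2q-q^2)$. By \eqref{eq:first} at $\delta=0$, the sum in \eqref{eq:incr} equals
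\[
\tfrac12\big(V_L(0)-V_{L-1}(0)\big)-\sum_{1\le j<k}V_{L-j-1}(j).
\]
By induction on $k$, $\bar V_L(k)$ converges to some $\bar V(k)>0$ as $L\to\infty$. By \eqref{eq:incr2}, the convergence is uniform in $k$, and $\bar V(\infty)=\lim_k\bar V(k)$ is finite. We insert this in \eqref{eq:first}. If $\delta<p$, then $e^{-pL}Z_{L,\beta,\delta}\to e^{-p}\sum_je^{(\delta-p)|j|}\bar V(|j|)$. If $\delta=p$, then $e^{-pL}Z_{L,\beta,\delta}\sim2e^{-p}\bar V(\infty)L$. \qed

\end{document}
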